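\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\CB}{C_{\mathrm{BEHC}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nn}{\nonumber}
\allowdisplaybreaks

\begin{document}
\title{An Elementary Proof of the Capacity Theorem for the Binary Energy Harvesting Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The binary energy harvesting channel (BEHC) is a noiseless binary channel whose encoder pays for each $1$ from a randomly recharged unit battery. Shemuel, Sabag and Permuter showed that its capacity lies between the values of two convex programs, which meet as their size grows. Their proof builds on the theory of finite-state channels with feedback and state information. We prove the same bounds, with the same gap, from Fano's inequality and the coding theorem for discrete memoryless channels. For the lower bound, the transmission is cut into frames of bounded length, which form a memoryless channel. For the upper bound, an arbitrary code is supplied with a fixed tail and with dummy transmission attempts, after which its time-averaged distribution is exactly a feasible point of the convex program.
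\end{abstract}

\begin{IEEEkeywords}
channel capacity, convex optimization, energy harvesting, $Q$-graphs, timing channel.
\end{IEEEkeywords}

\section{Introduction}
An energy-harvesting (EH) transmitter can spend only the energy held in its battery. The battery level is therefore a channel state that has memory, depends on past inputs, and is hidden from the decoder. For finite batteries, the general capacity formulas are multi-letter \cite{MH,SNO}. The simplest model with these features is the \textit{binary EH channel} (BEHC) of Tutuncuoglu, Ozel, Yener and Ulukus \cite{T13,T17}. They recast it as a timing channel and expressed its capacity through an auxiliary random variable (RV) with an infinite alphabet.

Shemuel, Sabag and Permuter \cite{SSP} made this capacity computable. For each $N$ they constructed convex programs with values $a_N\le\CB\le b_N$, and they showed that $b_N-a_N\to0$. Theirs is the only proof known to us. Its lower bound verifies a BCJR-invariance condition and invokes the general $Q$-graph bound of \cite{FSC}. Its upper bound starts from the directed-information converse of \cite{FSC}, applied to a channel with an enlarged state. It then reduces the auxiliary RVs by two Markov-chain lemmas and a cardinality argument, and passes to a limit of nearly stationary distributions.

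In this paper, we give a direct proof that uses no result on channels with memory. It rests on one fact: an \textit{attempt} to send a $1$ leaves the battery empty, whether or not it succeeds. Three devices turn this fact into the two bounds.
\begin{itemize}
\item \textit{Frames.} The lower-bound scheme restarts after at most $N+1$ slots, so it is a discrete memoryless channel (DMC) with finite alphabets. This replaces BCJR invariance and the general $Q$-graph bound.
\item \textit{Dummy attempts.} Whenever the battery is empty, we let the encoder attempt with the probability it would have used with a full battery. The output does not change, and the attempts now reveal nothing about the battery. This replaces the general converse, the Markov-chain lemmas and the cardinality argument.
\item \textit{A closing tail.} Appending $N$ zeros and a one returns the system to its initial state. Time averages are then exactly stationary, and no limit of distributions is needed.
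\end{itemize}

Several ingredients come from earlier work. The bounds themselves, the boosted battery, the reading of the auxiliary RV as the time since the last attempt, and the concavity argument are from \cite{SSP}. Our gap estimate is a shorter form of their comparison of the two bounds. The frames are a truncated version of the timing channel with Shannon strategies \cite{Sh58,T17}. The dummy attempts are an explicit instance of the reduction to current-state strategies in \cite{FSC}, in the spirit of \cite{DS}. Replacing the output history by a graph node is the $Q$-graph method of \cite{SPP}. Optimizing over state--action frequencies goes back to \cite{Manne} and was applied to $Q$-graphs in \cite{SHP}. The tail imitates trellis termination.

Section~\ref{sec:prel} sets up the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:convex} derives the convex programs, Section~\ref{sec:proofs} proves the bounds and their convergence, and Section~\ref{sec:concl} concludes.

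\section{Preliminaries and the Channel Model}
\label{sec:prel}

\subsection{Notation}
We write $X^n=(X_1,\dots,X_n)$ and $\bar\eta=1-\eta$. Information is measured in bits, $H_2$ is the binary entropy function, and $\ind\{\cdot\}$ is an indicator. PMF stands for probability mass function. Identities between conditional probabilities are asserted only where the condition has positive probability.

\subsection{The Energy-Harvesting Model}
Fix $\eta\in[0,1]$. The energy arrivals $E_0,E_1,\dots$ are i.i.d.\ Bernoulli($\eta$) and independent of the uniform message $M$. The battery starts at $S_0=E_0$. In slot $i$ the encoder sends a bit $X_i\le S_{i-1}$, which is a function of $(M,S_0,\dots,S_{i-1})$, and then
\begin{equation}
S_i=\min\{S_{i-1}-X_i+E_i,\,1\}. \label{eq:battery}
\end{equation}
The decoder estimates $M$ from $X^n$. The capacity $\CB$ is the supremum of the rates achievable with vanishing average error probability. Starting from an empty battery, as in \cite{SSP}, merely prepends one slot with a forced zero, so the capacity is the same.

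\subsection{The Lower and Upper Systems}
We recall the two constructions of \cite{SSP}. Fix $N\ge1$. Each system has a battery $S\in\{0,1\}$ and a pair of counters $Z=(U,Q)$ with $0\le U\le Q\le N$. Below the last node $Q=N$, the counter $U$ is the time since the last attempt, and the $Q$-graph node $Q$ counts consecutive zeros.

One step takes an attempt bit $A$ and a fresh arrival $E$, and produces
\[
X=AS,\quad S^+=\min\{S-X+E,1\},\quad Z^+=\phi(Z,A,X),
\]
with $\phi$ given in Table~\ref{tab:phi}. The systems differ at the last node. In the \textit{lower system}, $A=1$ is compulsory when $Q=N$. In the \textit{upper system}, $S^+$ is overwritten by $1$ whenever $Q^+=N$, and we call such a step a \textit{boost}. In both, $Q^+$ depends only on $(Q,X)$.

\begin{table}[t]
\caption{The next counters $(U^+,Q^+)=\phi(Z,A,X)$.}
\label{tab:phi}
\centering
\begin{tabular}{|c||c|c|c|}
\hline
$(A,X)$ & $Q<N$ & $Q=N$, lower & $Q=N$, upper\\
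\hline\hline
$(0,0)$ & $(U+1,Q+1)$ & not allowed & $(1,N)$\\
$(1,0)$ & $(0,Q+1)$ & $(0,0)$ & $(0,N)$\\
$(1,1)$ & $(0,0)$ & $(0,0)$ & $(0,0)$\\
\hline
\end{tabular}
\end{table}

A \textit{policy} $P_{A|Z}$ makes $(S,Z)$ a finite Markov chain. Let $\mathcal P_\pi$ be the set of policies whose stationary distribution $\pi$ is unique. A \textit{stationary step} is one step of a policy, started from one of its stationary distributions. Given $Z$, the RVs $A=\ind\{U^+=0\}$ and $U^+$ determine each other. Hence these are exactly the policies $P_{U^+|U,Q}$ of \cite{SSP}, and
\begin{equation}
I(U^+,U;X|Q)=I(A,U;X|Q). \label{eq:same}
\end{equation}

\subsection{The Coding Theorem for a DMC With Costs}
Apart from basic facts on entropy and finite Markov chains, we use only the following classical result.

\begin{theorem}[{\cite[Sec.~3.3]{EK}}]
\label{th:dmc}
Consider a DMC $P_{Y|V}$ with finite alphabets, a cost $c(v)\ge0$, an input PMF $P_V$, and $\epsilon>0$. There are codes of length $k$ with at least $2^{k(I(V;Y)-\epsilon)}$ codewords, each of total cost at most $k(\Ex[c(V)]+\epsilon)$, whose average error probability vanishes as $k\to\infty$.
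\end{theorem}

\section{Main Results}
\label{sec:main}
The next three statements are Theorems~2, 3 and~6 of \cite{SSP}, together with the gap estimate given there. They hold for all $\eta\in[0,1]$ and $N\ge1$.\footnote{For $N=0$, the lower system always attempts and the boosted battery is always full. The bounds then reduce to $0\le\CB\le1$, with gap $\psi(0)=1$.} Each mutual information refers to a stationary step.

\begin{theorem}[Lower Bound]
\label{th:lower}
In the lower system, every policy has a unique stationary distribution. It satisfies $\pi(S=0|u,q)=\bar\eta^{\,u+1}$, and
\[
\CB\ge I(U^+,U;X|Q).
\]
The maximum $a_N$ of the right side over all policies is the value of the convex program \eqref{eq:program} for the lower system.
\end{theorem}

\begin{theorem}[Upper Bound]
\label{th:upper}
In the upper system, every stationary distribution satisfies $\pi(S=0|u,q)=\bar\eta^{\,u+1}\ind\{q<N\}$, and
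\[
\CB\le b_N\triangleq\sup_{\mathcal P_\pi} I(U^+,U;X|Q).
\]
Moreover, $b_N$ is the value of the convex program \eqref{eq:program} for the upper system.
\end{theorem}

\begin{theorem}[Convergence]
\label{th:gap}
The bounds satisfy
\[
b_N-a_N\le\psi(N)\triangleq\max_{r\in[0,1]}\frac{H_2(r)}{Nr+1}\le\frac{\log(N+1)}{N}.
\]
In particular, both $a_N$ and $b_N$ converge to $\CB$.
\end{theorem}

\section{Convex Optimization Formulation}
\label{sec:convex}
This section treats both systems at once. We first find the conditional distribution of the battery, and then eliminate the battery from the optimization.

\subsection{The Distribution of the Battery}
Let $\beta(u,q)\triangleq\bar\eta^{\,u+1}$, except that $\beta(u,N)\triangleq0$ in the upper system. Define a channel $W(x|z,a)$ with binary output by
\[
W(1|z,a)\triangleq a\,(1-\beta(z)).
\]

\begin{lemma}
\label{lem:battery}
The following hold in either system.
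\begin{enumerate}
\item[(i)] Consider one step, and let $G$ be a discrete RV that determines $Z$. Suppose that $A$ and $S$ are independent given $G$, and that $E$ is independent of $(G,A,S)$. If $P(S=0|G)=\beta(Z)$, then
\begin{align*}
P(X=x|G,A)&=W(x|Z,A),\\
P(S^+=0|G,A,X)&=\beta(Z^+).
\end{align*}
\item[(ii)] Every stationary distribution of every policy satisfies $\pi(S=0|z)=\beta(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A=1$, then $S-X=0$. If $A=0$, then $X=0$ regardless of $S$. The two independence assumptions therefore give
\begin{align}
&P(S^+=0|G,A,X)\nn\\
&\quad=\begin{cases}
0, & \text{boost},\\
\bar\eta, & \text{no boost, } A=1,\\
\bar\eta\,P(S=0|G), & \text{no boost, } A=0.
\end{cases} \label{eq:three}
\end{align}
In the first two cases, this value is $\beta(Z^+)$. In the third, $Z^+=(U+1,Q+1)$ and $\beta(Z^+)=\bar\eta\beta(Z)$. Together with $X=AS$, this proves (i).

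For (ii), apply \eqref{eq:three} to a stationary step with $G=Z$, and use induction on $u$. On the event $Z^+=(u,q)$, the third case occurs only if $Z=(u-1,q-1)$, where the induction hypothesis applies. Thus \eqref{eq:three} equals $\beta(u,q)$ on the whole event. The claim follows because $(S^+,Z^+)\sim\pi$.
\end{proof}

\subsection{The Convex Program}
Let $\mu(z,a)\ge0$ be weights on the allowed pairs $(z,a)$, and let $\mu_q$ be the total weight at node $q$. We call $\mu$ a \textit{flow} if, for every $z'$,
\begin{equation}
\sum_{a}\mu(z',a)=\sum_{z,a,x:\ \phi(z,a,x)=z'}\mu(z,a)W(x|z,a). \label{eq:flow}
\end{equation}
A \textit{unit flow} also has $\sum_q\mu_q=1$. For arbitrary weights, put
\[
F(\mu)\triangleq\sum_{q:\ \mu_q>0}\mu_q\,I(A,U;X|Q=q),
\]
where the PMF of $(Z,A,X)$ is proportional to $\mu(z,a)W(x|z,a)$. The $q$th term is nonnegative and involves only the weights at node $q$. Also, $F(t\mu)=tF(\mu)$ for $t\ge0$. The program is
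\begin{equation}
\boxed{\ \text{maximize } F(\mu)\ \text{ over all unit flows }\mu.\ } \label{eq:program}
\end{equation}

\begin{lemma}
\label{lem:convex}
The unit flows are exactly the PMFs of $(Z,A)$ in stationary steps, and in such a step $I(U^+,U;X|Q)=F(\mu)$. The function $F$ is continuous and concave on the set of all PMFs of $(Z,A)$. Hence \eqref{eq:program} is a convex program whose maximum is attained.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:battery}, a stationary step has $P_{X|Z,A}=W$. Then \eqref{eq:flow} says that $Z^+$ and $Z$ have the same distribution, and \eqref{eq:same} identifies the objective.

Conversely, draw $(Z,A)$ from a unit flow $\mu$, and draw $S$ with $P(S=0|Z,A)=\beta(Z)$. By Lemma~\ref{lem:battery}(i) with $G=Z$ and by \eqref{eq:flow}, $Z^+$ is distributed as $Z$, and $P(S^+=0|Z^+)=\beta(Z^+)$. So this is a stationary step of the policy $\mu(a|z)$, defined arbitrarily where $z$ has no weight.

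Finally, for any PMF $\mu$,
\[
F(\mu)=H(X|Q)-\sum\nolimits_z\mu(z,1)H_2(\beta(z)).
\]
The first term is continuous and concave in $P_{Q,X}$, which is linear in $\mu$. The second term is linear.
\end{proof}

The programs in \cite{SSP} take the entire joint PMF of a stationary step as their variable. By the proof above, that PMF is a fixed linear function of its marginal $\mu$. Those programs are thus \eqref{eq:program} in other coordinates.

\section{Proofs of Main Results}
\label{sec:proofs}
The formulas for $\pi(S=0|u,q)$ and the convexity claims are contained in Lemmas~\ref{lem:battery} and~\ref{lem:convex}. We now prove the remaining assertions.

\subsection{Proof of Theorem~\ref{th:lower} -- Lower Bound}
Fix a policy of the lower system, and let $\mu$ be the unit flow of one of its stationary steps. This system has no boosts, so it can be run on the BEHC from $Z=(0,0)$, and the decoder can track $Q$.

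\subsubsection*{Step 1 (Frames form a DMC)}
Cut time into \textit{frames} at the returns of $Q$ to $0$. A frame lasts $T\le N+1$ slots and, by Table~\ref{tab:phi}, ends with an attempt. The next frame therefore starts with $Z=(0,0)$ and with the battery equal to a fresh arrival.

Before each frame, the encoder selects a binary pattern $V=(V_0,\dots,V_N)$ with $V_N=1$, and it uses $A=V_q$ at node $q$. The decoder observes the output word $Y=(Y_0,\dots,Y_{T-1})$ of the frame. Each frame depends only on its own pattern and on fresh arrivals, so the frames are uses of a DMC from $V$ to $Y$.

Apply Theorem~\ref{th:dmc} with $c(v)=\Ex[T|V=v]$ and $k=\lfloor n/(\Ex[T]+2\epsilon)\rfloor$. Given the codeword, the frame lengths are independent and bounded, and their sum has mean at most $n-k\epsilon$. By Chebyshev's inequality, the $k$ frames fit into $n$ slots with probability tending to one. If they fit, the encoder pads with zeros. Otherwise, it stops at slot $n$ and we count an error. Letting $\epsilon\to0$ gives, for every $P_V$,
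\begin{equation}
\CB\ge I(V;Y)/\Ex[T]. \label{eq:ratio}
\end{equation}

\subsubsection*{Step 2 (Evaluating the rate)}
Generate $V$ from the policy: set $U_0=0$, draw $V_q\sim P_{A|Z}(\cdot|U_q,q)$, and set $U_{q+1}=(1-V_q)(U_q+1)$. Define
\[
\nu((u,q),a)\triangleq P(T>q,\,U_q=u,\,V_q=a).
\]
Applying Lemma~\ref{lem:battery}(i) successively with $G=(V,Y_0,\dots,Y_{q-1})$ yields
\begin{equation}
P(Y_q=x|V,\,T>q)=W(x|(U_q,q),V_q). \label{eq:frameW}
\end{equation}
Hence, for $q<N$, the weights of $\nu$ at node $q+1$ arise from those at node $q$ by applying $W(0|\cdot)$, then $\phi$, then the policy. By \eqref{eq:flow}, $\mu$ obeys the same linear recursion. At node $0$, whose only counter value is $(0,0)$, we have $\mu=\mu_0\nu$, so this holds at every node. Since $\nu$ has total weight $\sum_qP(T>q)=\Ex[T]$, we get $\mu=\nu/\Ex[T]$. In particular, the policy determines $\mu$, and by Lemma~\ref{lem:battery}(ii) it determines $\pi$. Now
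\begin{align*}
I(V;Y)&\stackrel{(a)}=\sum\nolimits_{q=0}^N P(T>q)\,I(V;Y_q|T>q)\\
&\stackrel{(b)}=\sum\nolimits_{q=0}^N P(T>q)\,I(V_q,U_q;Y_q|T>q)\\
&=F(\nu)=\Ex[T]\,F(\mu).
\end{align*}
Step (a) is the chain rule, since the frame reaches node $q$ exactly when its first $q$ outputs are zeros. Step (b) uses \eqref{eq:frameW}. With \eqref{eq:ratio}, this gives $\CB\ge F(\mu)$, and Lemma~\ref{lem:convex} completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:upper} -- Upper Bound}
Let $F^*$ be the value of \eqref{eq:program} for the upper system, and let $X^n$ be the output of an arbitrary code for the BEHC. We represent $X^n$ as the beginning of a closed run of the upper system.

\subsubsection*{Step 1 (Closing tail)}
Append $N$ zeros and a one to obtain $X^\ell$, where $\ell=n+N+1$. Starting from $Q_0=0$ and $\tilde S_0=E_0$, feed $X^\ell$ and the actual arrivals into the node and battery updates of the upper system. Call the results $Q_i$ and $\tilde S_i$. The update \eqref{eq:battery} is monotone in the battery level, and boosts only add energy, so $X_i\le S_{i-1}\le\tilde S_{i-1}$ for $i\le n$. The appended zeros force $Q_{\ell-1}=N$, and hence $\tilde S_{\ell-1}=1$. Thus $X_i\le\tilde S_{i-1}$ for all $i\le\ell$.

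\subsubsection*{Step 2 (Dummy attempts)}
Define $A_1,\dots,A_\ell$ recursively. Put $G_i\triangleq(M,A^{i-1},X^{i-1})$ and
\[
\alpha_i(g)\triangleq P(X_i=1|G_i=g,\ \tilde S_{i-1}=1),
\]
with $\alpha_i(g)=0$ if the condition has probability zero. If $\tilde S_{i-1}=1$, set $A_i=X_i$. If $\tilde S_{i-1}=0$, draw $A_i\sim\text{Bernoulli}(\alpha_i(G_i))$ using fresh randomness.

In both cases $X_i=A_i\tilde S_{i-1}$, and $P(A_i=1|G_i,\tilde S_{i-1})=\alpha_i(G_i)$. So $A_i$ and $\tilde S_{i-1}$ are independent given $G_i$. Moreover, $(G_i,A_i,\tilde S_{i-1})$ is a function of $M$, $E_0,\dots,E_{i-1}$ and the added randomness, and is therefore independent of $E_i$.

Let $Z_0=(0,0)$ and $Z_i=\phi(Z_{i-1},A_i,X_i)$, so that $G_i$ determines $Z_{i-1}$. We have $P(\tilde S_0=0|G_1)=\bar\eta=\beta(Z_0)$ and $G_{i+1}=(G_i,A_i,X_i)$. By induction, Lemma~\ref{lem:battery}(i) applies in every slot, and
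\begin{equation}
P(X_i=x|G_i,A_i)=W(x|Z_{i-1},A_i). \label{eq:codeW}
\end{equation}

\subsubsection*{Step 3 (Averaging)}
Let $\mu\triangleq\frac1\ell\sum_{i=1}^\ell P_{Z_{i-1},A_i}$. By \eqref{eq:codeW}, the two sides of \eqref{eq:flow} are $\frac1\ell\sum_{i=0}^{\ell-1}P(Z_i=z')$ and $\frac1\ell\sum_{i=1}^{\ell}P(Z_i=z')$. They agree, because $X_\ell=1$ forces $Z_\ell=(0,0)=Z_0$. Hence $\mu$ is a unit flow, and
\begin{align*}
I(M;X^n)&=\sum\nolimits_{i=1}^\ell\big[H(X_i|X^{i-1})-H(X_i|M,X^{i-1})\big]\\
&\stackrel{(a)}\le\sum\nolimits_{i=1}^\ell\big[H(X_i|Q_{i-1})-H(X_i|G_i,A_i)\big]\\
&\stackrel{(b)}=\sum\nolimits_{i=1}^\ell F(P_{Z_{i-1},A_i})\\
&\stackrel{(c)}\le \ell F(\mu)\le(n+N+1)F^*.
\end{align*}
The first line is the chain rule, as the tail is deterministic. Step (a) holds because $X^{i-1}$ determines $Q_{i-1}$ and $G_i$ contains $(M,X^{i-1})$. Step (b) uses \eqref{eq:codeW}, and Step (c) uses concavity. Fano's inequality now gives $\CB\le F^*$.

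\subsubsection*{Step 4 (Restriction to $\mathcal P_\pi$)}
It remains to show that $b_N=F^*$. Lemma~\ref{lem:convex} gives $b_N\le F^*$.

Any policy that attempts with positive probability at $Z=(1,N)$ lies in $\mathcal P_\pi$. Indeed, from any state, a run of $N$ zeros leads to node $N$ with a full battery, and a $1$ then has positive probability within two slots. After a $1$, the state is $(S,Z)=(E,(0,0))$. So some state is accessible from all states, which implies uniqueness.

Let $\mu^*$ be optimal in \eqref{eq:program}, and let $\mu'$ be the unit flow of the fair-coin policy. Then $\mu'((1,N),1)>0$, since $N+1$ slots without an attempt always lead to $(1,N)$. For $0<\epsilon<1$, the policy of the unit flow $(1-\epsilon)\mu^*+\epsilon\mu'$ therefore lies in $\mathcal P_\pi$. Letting $\epsilon\to0$ gives $b_N\ge F^*$ by continuity. \qed

\subsection{Proof of Theorem~\ref{th:gap} -- Convergence}
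The idea is to delete the self-loop at node $N$. Let $\mu$ be an optimal unit flow of the upper system. Put $m=\mu_N$, and let $r$ be the probability of $A=1$ given $Q=N$ (with $r=0$ if $m=0$). At node $N$ we have $X=A$. This node thus contributes $mH_2(r)$ to $F(\mu)$, and it sends weight $mr$ to $(0,0)$ and the rest to itself.

By \eqref{eq:flow}, weight $mr$ must enter node $N$ from node $N-1$. Each of the nodes $1,\dots,N-1$ is fed only by its predecessor, so $\mu_0\ge\dots\ge\mu_{N-1}\ge mr$. Summing over all nodes gives
\begin{equation}
m(Nr+1)\le1. \label{eq:mass}
\end{equation}

Let $\lambda$ agree with $\mu$ at the nodes $q<N$, and let $\lambda((u,N),1)$ be the weight that $\mu$ sends from node $N-1$ to $(u,N)$. The two systems share $W$ and $\phi$ at the nodes $q<N$. Under $\lambda$, node $N$ of the lower system again sends weight $mr$ to $(0,0)$. Hence $\lambda$ is a flow of the lower system, with total weight $1-m+mr\le1$. It follows that
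\[
a_N\stackrel{(a)}\ge F(\lambda)\stackrel{(b)}\ge b_N-mH_2(r)\stackrel{(c)}\ge b_N-\psi(N).
\]
Step (a) holds because $F$ is nonnegative and homogeneous. Step (b) keeps only the terms with $q<N$, and Step (c) uses \eqref{eq:mass}.

Finally, Gibbs' inequality and $(1+1/N)^N\le N+1$ give
\begin{align*}
H_2(r)&\le r\log(N+1)+(1-r)\log(1+1/N)\\
&\le(Nr+1)\frac{\log(N+1)}{N}.
\end{align*}
Since $a_N\le\CB\le b_N$, both sequences converge to $\CB$. \qed

\begin{remark}
Among gap bounds that do not depend on $\eta$, $\psi(N)$ is the best possible. For $\eta=0$ we have $a_N=0$. In the upper system, the nodes $q<N$ then emit only zeros, so \eqref{eq:mass} is an equality and $b_N=\psi(N)$.
\end{remark}

\section{Conclusion}
\label{sec:concl}
The convex bounds of \cite{SSP} and their convergence follow from the battery identity \eqref{eq:three} and textbook information theory. Each policy of the lower system defines an input distribution for a finite DMC. Each code defines a unit flow of the upper system. Deleting one self-loop turns an upper flow into a lower flow at a cost of at most $\psi(N)$. The argument uses that a single attempt empties the battery and that the decoder sees every transmitted $1$, so larger batteries and noisy channels would require further ideas.

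\end{document}
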